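\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Conventions and notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert's theorem in $\s^2\times\R$]
{Hilbert's theorem and the cylinder theorem in $\s^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no hyperbolic plane, whatever its curvature, admits an
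isometric immersion into $\s^2\times\R$, and that the only isometric
immersions of the Euclidean plane into $\s^2\times\R$ are the vertical
cylinders. This settles the curvatures $-1\leqslant K\leqslant 0$ left out
by the theorems of Aledo, Espinar and G\'alvez, and completes the
classification of complete surfaces of constant curvature in
$\s^2\times\R$. The proofs rest on Daniel's compatibility equations for the
metric, the shape operator and the components of the vertical vector field.
We also obtain a non-existence theorem for a hyperbolic Monge--Amp\`ere
equation.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about a homogeneous $3$-manifold is which complete
surfaces of constant Gauss curvature $K$ it contains. In $\R^3$ the answer
consists of three theorems. For $K>0$ the surface is a round sphere
(Liebmann). For $K=0$ it is a cylinder over a plane curve (Pogorelov, Hartman
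and Nirenberg \cite{HN}). For $K<0$ there is no such surface (Hilbert
\cite{Hilbert}).

In the product manifolds $\s^2\times\R$ and $\h^2\times\R$, the Gauss and
Codazzi equations involve more than the metric and the shape operator $\rmS$.
Daniel (\cite{Daniel07}, \cite{Daniel09}) showed that a closed system is
obtained by adding two unknowns, the tangential part $T$ and the normal part
$\nu$ of the vertical vector field, and that this system is equivalent to the
existence of an isometric immersion. For $\s^2\times\R$ it contains the
equations
$$K=\det\rmS+\nu^2,\quad\nabla_XT=\nu\rmS X,\quad
\rmd\nu(X)=-\langle\rmS X,T\rangle.$$

Aledo, Espinar and G\'alvez \cite{AEG} studied complete surfaces of constant
curvature in these two manifolds. In $\h^2\times\R$ they proved that such a
surface cannot have $K<-1$, which is sharp because of the horizontal slices.
In $\s^2\times\R$ they proved that it is a rotational sphere if $K>1$, and that
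it does not exist if $0<K<1$ or if $K<-1$.

Here the bound $-1$ is not explained by any example. The sectional curvatures
of $\s^2\times\R$ lie in $[0,1]$, so a surface is saddle-shaped as soon as
$K<0$. Schlenker's extension \cite{Schlenker} of Efimov's theorem
\cite{Efimov} excludes complete saddle surfaces in general $3$-manifolds, but
only under a pinching hypothesis, which fails in $\s^2\times\R$ when $K$ is
close to $0$. Other related results concern hypersurfaces of $\s^n\times\R$
with $n\geqslant 3$ (Manfio and Tojeiro \cite{MT}), compact surfaces (Torralbo
and Urbano \cite{TU}), and surfaces whose mean curvature is also constant
(Daniel, Domingos and Vit\'orio \cite{DDV}). To our knowledge it has remained
open whether some hyperbolic plane can be isometrically immersed into
$\s^2\times\R$, and which complete flat surfaces this manifold contains.

We answer both questions. The first theorem is the sharp form of Hilbert's
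theorem.

\begin{thmintro}[theorem \ref{hilbert}]
There is no complete immersed surface of constant curvature $K<0$ in
$\s^2\times\R$.
\end{thmintro}

The second one is the cylinder theorem.

\begin{thmintro}[theorem \ref{cylinder}]
Every isometric immersion of the Euclidean plane into $\s^2\times\R$ is, up to
an isometry of the plane, of the form $(x,y)\mapsto(\gamma(x),y)$, where
$\gamma:\R\to\s^2$ is a curve parametrized by arclength.
\end{thmintro}

The method is the following. The compatibility equations imply that the two
asymptotic directions, normalized for the auxiliary metric
$$A=\rmd s^2-\frac1{1-K}\langle T,\cdot\rangle^2,$$
define commuting vector fields, and hence global coordinates $(u,v)$. The
metric $A$ and this property come from \cite{AEG}, where they are expressed
in the language of Codazzi pairs. The argument of \cite{AEG} then uses the
fact that the curvature of $A$ is negative and bounded away from $0$, which is
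only guaranteed when $K<-1$.

We use $A$ only to produce the coordinates, and we apply the Gauss--Bonnet
formula to the induced metric itself. Compared with the classical formula of
Hazzidakis \cite{Hazzidakis}, boundary terms appear, and they have no sign.
The point is that they are bounded by the area density, and not merely by the
length element. Thus the area $F(r)$ of the coordinate square $[-r,r]^2$
satisfies
$$|K|F(r)\leqslant 2\pi+F'(r).$$
So $F$ is either bounded or of exponential growth, whereas it is unbounded and
at most quadratic. The use of a differential inequality in this kind of
problem goes back to Heinz \cite{Heinz}.

When $K=0$, the metric $A$ degenerates where $\nu=0$. We show that the
asymptotic lines never reach this set, and we conclude with the sine-Gordon
equation.

We give two applications. The first one is the complete classification.

\begin{thmintro}[theorem \ref{classification}]
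A complete connected surface of constant curvature $K$ immersed in
$\s^2\times\R$ is a vertical cylinder ($K=0$), a horizontal slice ($K=1$) or a
rotational sphere ($K>1$).
\end{thmintro}

The second one is the non-existence of entire solutions to a Monge--Amp\`ere
equation on the Euclidean and hyperbolic planes (corollary \ref{monge}).

\begin{notation}
Surfaces are connected and have no boundary, and all objects are smooth. The
sphere $\s^2$ has curvature $1$.

On an oriented Riemannian surface $\Sigma$ we write $\rmd s^2$ or
$\langle\cdot,\cdot\rangle$ for the metric, $\nabla$ for its connection,
$\rmd a$ for the area form, $\rmI$ for the identity and $\rmJ$ for the
rotation of angle $\frac\pi2$. Hence
$\rmd a(X,Y)=\langle\rmJ X,Y\rangle$ and $\nabla\rmJ=0$.

If $N$ is the unit normal of an immersed surface and $\bar\nabla$ is the
ambient connection, the shape operator is $\rmS=-\bar\nabla N$.
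\end{notation}

\section{Preliminaries}

\subsection{The compatibility equations in $\s^2\times\R$}

Let $\xi$ be the unit vector field of $\s^2\times\R$ tangent to the factor
$\R$. We will use the following result; it is the case $\kappa=1$, $\tau=0$ of
\cite[theorem 4.3]{Daniel07}, first proved in \cite{Daniel09}.

\begin{thm}[Daniel] \label{daniel}
Let $\Sigma$ be a simply connected oriented Riemannian surface of curvature
$K$. Let $\rmS$ be a field of symmetric operators, $T$ a vector field and
$\nu$ a function on $\Sigma$. The following statements are equivalent.
\begin{enumerate}
\item There is an isometric immersion $f:\Sigma\to\s^2\times\R$, with unit
normal $N$ and shape operator $\rmS$, such that $\xi=\rmd f(T)+\nu N$.
\item One has $|T|^2+\nu^2=1$ and, for all vector fields $X$ and $Y$,
\begin{gather}
K=\det\rmS+\nu^2, \label{gauss}\\
\nabla_X\rmS Y-\nabla_Y\rmS X-\rmS[X,Y]
=\nu(\langle Y,T\rangle X-\langle X,T\rangle Y), \label{codazzi}\\
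\nabla_XT=\nu\rmS X, \label{eqT}\\
\rmd\nu(X)=-\langle\rmS X,T\rangle. \label{eqnu}
\end{gather}
\end{enumerate}
\end{thm}

We write $f=(n,h)$ with $n:\Sigma\to\s^2$ and $h:\Sigma\to\R$. Then $T$ is the
gradient of $h$, and
\begin{equation} \label{split}
\rmd s^2=n^*\rmd s^2_{\s^2}+\rmd h^2.
\end{equation}

For any tangent vectors $X$, $Y$, $T$ at a point, we have
\begin{gather}
\langle Y,T\rangle X-\langle X,T\rangle Y
=-\langle\rmJ X,Y\rangle\rmJ T, \label{alg1}\\
\langle\rmJ X,T\rangle Y-\langle\rmJ Y,T\rangle X
=\langle\rmJ X,Y\rangle T. \label{alg2}
\end{gather}
Indeed, both sides are bilinear and antisymmetric in $(X,Y)$, and they agree
on a direct orthonormal basis.

\begin{example}
If $\gamma:\R\to\s^2$ is parametrized by arclength, then the \emph{vertical
cylinder} $(x,y)\mapsto(\gamma(x),y)$ is complete and flat, and it satisfies
$\nu=0$. A \emph{horizontal slice} $\s^2\times\{t\}$ satisfies $T=0$ and
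$K=1$.
\end{example}

\subsection{Two classical facts}

Both lemmas below belong to the usual proofs of Hilbert's theorem
(\cite{Hilbert}, \cite{Holmgren}; see also \cite{Wissler}).

\begin{lemma} \label{flows}
Let $X$ and $Y$ be complete commuting vector fields on a simply connected
surface $M$, linearly independent at each point. Then there is a
diffeomorphism $(u,v):M\to\R^2$ such that $X=\partial_u$ and $Y=\partial_v$.
\end{lemma}

\begin{proof}
The two flows define an action of $\R^2$ on $M$. Its orbits are open, so it is
transitive, and the stabilizer of a point is discrete. Hence the orbit map
$\R^2\to M$ is a covering, and so a diffeomorphism.
\end{proof}

\begin{lemma} \label{sinegordon}
There is no function $\theta:\R^2\to(0,\pi)$ such that
$\theta_{uv}=\sin\theta$.
\end{lemma}

\begin{proof}
Assume that $\theta$ exists. Then $\theta_u$ is strictly increasing in $v$, so
it does not vanish identically. Replacing $(u,v)$ by $(-u,-v)$ if necessary,
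we find $v_0$ and $u_1<u_2<u_3<u_4$ such that $\theta_u>0$ on
$[u_1,u_4]\times\{v_0\}$. Let $\delta>0$ be the smaller of the numbers
$\theta(u_2,v_0)-\theta(u_1,v_0)$ and $\theta(u_4,v_0)-\theta(u_3,v_0)$.

For $v\geqslant v_0$, the function $\theta(\cdot,v)$ is increasing on
$[u_1,u_4]$, and its increments on $[u_1,u_2]$ and $[u_3,u_4]$ are at least
$\delta$. Hence $\delta\leqslant\theta\leqslant\pi-\delta$ on
$[u_2,u_3]\times[v_0,\infty)$. Integrating the equation, we get
$$\pi>\theta(u_3,v)-\theta(u_2,v)\geqslant(u_3-u_2)(v-v_0)\sin\delta$$
for all $v\geqslant v_0$, which is absurd.
\end{proof}

\section{Asymptotic lines of surfaces of constant non-positive curvature}
\label{asymptotic}

In this section $\Sigma$ is a complete oriented surface of constant curvature
$K\leqslant 0$ isometrically immersed into $\s^2\times\R$. We set
$$b=\sqrt{1-K},\quad m=\sqrt{\nu^2-K}.$$
Thus
\begin{equation} \label{bm}
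b\geqslant 1,\quad|\nu|\leqslant m,\quad b^2-|T|^2=m^2,\quad\det\rmS=-m^2,
\end{equation}
the last identity being \eqref{gauss}.

We assume that the open set $\{m>0\}$ is not empty. Let $\Omega$ be one of its
connected components and $\tilde\Omega$ the universal cover of $\Omega$. If
$K<0$, then $\Omega=\Sigma$. We lift all the data to $\tilde\Omega$ without
changing notation.

\subsection{The asymptotic vector fields}

The operator $\rmJ\rmS$ has trace $0$ and determinant $-m^2$, so its
eigenvalues are $-m$ and $m$. Its eigenlines are the asymptotic directions.

The symmetric bilinear form
$$A(W,W')=\langle W,W'\rangle
-\frac1{b^2}\langle W,T\rangle\langle W',T\rangle$$
is positive definite on $\tilde\Omega$ by \eqref{bm}. Since $\tilde\Omega$ is
simply connected, there exist vector fields $X$ and $Y$ on $\tilde\Omega$ such
that
\begin{equation} \label{defXY}
\rmS X=m\rmJ X,\quad\rmS Y=-m\rmJ Y,\quad A(X,X)=A(Y,Y)=1,
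\end{equation}
and, after changing the sign of $Y$ if needed,
$$D:=\langle\rmJ X,Y\rangle>0.$$
We notice that
\begin{equation} \label{mixed}
\langle\rmS X,Y\rangle=\langle X,\rmS Y\rangle=mD.
\end{equation}
Moreover, $m\,\rmd m=\nu\,\rmd\nu$ and \eqref{eqnu} give
\begin{equation} \label{dm}
\rmd m(X)=-\nu\langle\rmJ X,T\rangle,\quad
\rmd m(Y)=\nu\langle\rmJ Y,T\rangle.
\end{equation}

\begin{lemma} \label{bounds}
We have
$$1\leqslant|X|\leqslant\frac bm,\quad
|\langle\rmJ X,T\rangle|\leqslant 1,\quad|\rmd m(X)|\leqslant m,$$
and the same inequalities hold for $Y$.
\end{lemma}

\begin{proof}
Let $t=\langle X,T\rangle/|X|$. The condition $A(X,X)=1$ reads
$$|X|^2=\frac{b^2}{b^2-t^2}.$$
Since $b^2-t^2\geqslant b^2-|T|^2=m^2$, this gives the bounds on $|X|$. Next,
since $b\geqslant 1$,
$$\langle\rmJ X,T\rangle^2=|X|^2(|T|^2-t^2)
\leqslant\frac{b^2(1-t^2)}{b^2-t^2}\leqslant 1.$$
The last inequality of the lemma follows from \eqref{dm} and
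$|\nu|\leqslant m$. The proof for $Y$ is identical.
\end{proof}

The fact that $X$ and $Y$ commute is a reformulation of the Codazzi pair of
\cite{AEG}. We need the following more precise statement, because the factor
$D$ in it is what makes the proof of theorem \ref{hilbert} work.

\begin{prop} \label{commute}
We have
$$\nabla_XY=\nabla_YX=\frac{\nu D}mT.$$
In particular $[X,Y]=0$.
\end{prop}

\begin{proof}
We set $P=\nabla_XY$, $Q=\nabla_YX$ and $Z=\frac{\nu D}mT$. By \eqref{defXY}
and \eqref{alg1}, the Codazzi equation \eqref{codazzi} becomes
$$-\rmd m(X)\rmJ Y-m\rmJ P-\rmd m(Y)\rmJ X-m\rmJ Q-\rmS(P-Q)
=-\nu D\rmJ T.$$
Applying $\rmJ$ we get
$$\rmd m(X)Y+\rmd m(Y)X+(m\rmI-\rmJ\rmS)P+(m\rmI+\rmJ\rmS)Q=\nu DT.$$
By \eqref{dm} and \eqref{alg2}, the sum of the first two terms is $-\nu DT$.
Since $2\nu DT=2mZ$, we obtain
\begin{equation} \label{PQ}
(m\rmI-\rmJ\rmS)(P-Z)+(m\rmI+\rmJ\rmS)(Q-Z)=0.
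\end{equation}

Now $\rmJ\rmS X=-mX$ and $\rmJ\rmS Y=mY$. So $m\rmI-\rmJ\rmS$ has image $\R X$
and kernel $\R Y$, while $m\rmI+\rmJ\rmS$ has image $\R Y$ and kernel $\R X$.
Hence both terms in \eqref{PQ} vanish, and there are functions $\lambda$ and
$\mu$ such that
$$P=Z+\lambda Y,\quad Q=Z+\mu X.$$

We differentiate the identity $\langle X,X\rangle-b^{-2}\langle X,T\rangle^2=1$
along $Y$. Using \eqref{eqT} and \eqref{mixed} we get
$$A(Q,X)=\frac1{b^2}\langle X,T\rangle\langle X,\nabla_YT\rangle
=\frac{\nu mD}{b^2}\langle X,T\rangle.$$
On the other hand, by \eqref{bm},
$$A(Z,X)=\frac{\nu D}m\langle X,T\rangle\left(1-\frac{|T|^2}{b^2}\right)
=\frac{\nu mD}{b^2}\langle X,T\rangle.$$
Thus $\mu=A(Q-Z,X)=0$. Differentiating $A(Y,Y)=1$ along $X$ gives
$\lambda=0$ in the same way.
\end{proof}

\subsection{Global coordinates}

\begin{prop} \label{coordinates}
There is a diffeomorphism $(u,v):\tilde\Omega\to\R^2$ such that
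$X=\partial_u$ and $Y=\partial_v$. In these coordinates
$\rmd a=D\,\rmd u\wedge\rmd v$.
\end{prop}

\begin{proof}
By proposition \ref{commute} and lemma \ref{flows}, it is enough to prove that
$X$ and $Y$ are complete.

Let $c:[0,\ell)\to\tilde\Omega$ be an integral curve of $\pm X$ or $\pm Y$,
with $\ell<\infty$. By lemma \ref{bounds} we have
$m\geqslant m_0:=e^{-\ell}m(c(0))>0$ along $c$, and so
$|c'|\leqslant b/m_0$. Hence the projection of $c$ to $\Sigma$ has finite
length. Since $\Sigma$ is complete, this projection converges to a point where
$m\geqslant m_0$, and this point lies in $\Omega$. As
$\tilde\Omega\to\Omega$ is a covering, $c$ converges in $\tilde\Omega$.
Therefore it extends beyond $\ell$.
\end{proof}

Let $\omega\in(0,\pi)$ be the angle from $X$ to $Y$ for the metric
$\rmd s^2$.

\begin{prop} \label{angle}
There exist functions $p$ and $q$ on $\tilde\Omega$ such that
$|p|\leqslant 1$, $|q|\leqslant 1$ and
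\begin{equation} \label{eqangle}
-KD=\omega_{uv}+(pD)_u-(qD)_v.
\end{equation}
\end{prop}

\begin{proof}
Let $U=X/|X|$ and $V=Y/|Y|=\cos\omega\,U+\sin\omega\,\rmJ U$. Let $\varpi$ be
the connection form of the frame $(U,\rmJ U)$. Then, for all vector fields
$W$,
$$\nabla_WU=\varpi(W)\rmJ U,\quad
\nabla_WV=(\varpi+\rmd\omega)(W)\rmJ V,$$
and $\rmd\varpi=-K\,\rmd a$. We set
$$p=\frac\nu m\frac{\langle\rmJ X,T\rangle}{|X|^2},\quad
q=\frac\nu m\frac{\langle\rmJ Y,T\rangle}{|Y|^2}.$$
These functions are bounded by $1$ in absolute value, by \eqref{bm} and lemma
\ref{bounds}. Proposition \ref{commute} gives
$$\varpi(Y)=\frac{\langle\nabla_YX,\rmJ X\rangle}{|X|^2}=pD,\quad
\varpi(X)+\omega_u=\frac{\langle\nabla_XY,\rmJ Y\rangle}{|Y|^2}=qD.$$
Hence $\varpi=(qD-\omega_u)\rmd u+pD\,\rmd v$, and \eqref{eqangle} is the
identity $\rmd\varpi=-K\,\rmd a$.
\end{proof}

\section{Isometric immersions of the hyperbolic and Euclidean planes}

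\subsection{The hyperbolic plane}

\begin{thm} \label{hilbert}
There is no complete immersed surface of constant curvature $K<0$ in
$\s^2\times\R$.
\end{thm}

\begin{proof}
Assume that $\Sigma$ is such a surface. Passing to the universal cover, we can
assume that $\Sigma$ is the hyperbolic plane of curvature $K$; in particular
its area is infinite. We have $m^2\geqslant|K|>0$, so section
\ref{asymptotic} applies with $\tilde\Omega=\Sigma$.

We identify $\Sigma$ with $\R^2$ by means of proposition \ref{coordinates}.
For $r>0$, let
$$F(r)=\int_{-r}^r\int_{-r}^rD\,\rmd u\,\rmd v$$
be the area of the square $[-r,r]^2$. These squares exhaust $\Sigma$, so
\begin{equation} \label{unbounded}
\lim_{r\to\infty}F(r)=\infty.
\end{equation}
By lemma \ref{bounds} we have
$D\leqslant|X||Y|\leqslant b^2/m^2\leqslant b^2/|K|$, and so
\begin{equation} \label{quadratic}
F(r)\leqslant\frac{4b^2}{|K|}r^2.
\end{equation}

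We now integrate \eqref{eqangle} over $[-r,r]^2$. The left-hand side gives
$|K|F(r)$. The term $\omega_{uv}$ gives
$$\omega(r,r)-\omega(-r,r)-\omega(r,-r)+\omega(-r,-r),$$
which is less than $2\pi$ because $0<\omega<\pi$. The last two terms give
$$\int_{-r}^r\big[pD\big]_{u=-r}^{u=r}\,\rmd v
-\int_{-r}^r\big[qD\big]_{v=-r}^{v=r}\,\rmd u.$$
Since $|p|\leqslant 1$, $|q|\leqslant 1$ and $D>0$, this is at most
$$\int_{-r}^r\big(D(r,v)+D(-r,v)\big)\rmd v
+\int_{-r}^r\big(D(u,r)+D(u,-r)\big)\rmd u=F'(r).$$
Thus, for all $r>0$,
$$|K|F(r)\leqslant 2\pi+F'(r).$$

This means that the function
$$r\mapsto e^{-|K|r}\left(F(r)-\frac{2\pi}{|K|}\right)$$
is non-decreasing. It is positive for large $r$ by \eqref{unbounded}, and it
tends to $0$ as $r\to\infty$ by \eqref{quadratic}. This is a contradiction.
\end{proof}

\begin{rem}
The curvature of the metric $A$, which is not used above, is
$$(1-K)\frac{\nu^2+K}{\nu^2-K}.$$
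It is negative for all $\nu\in[-1,1]$ if and only if $K<-1$. This is where the
bound of \cite{AEG} comes from.
\end{rem}

\subsection{The Euclidean plane}

\begin{thm} \label{cylinder}
Let $f$ be an isometric immersion of the Euclidean plane into $\s^2\times\R$.
Then there exist Euclidean coordinates $(x,y)$ and a curve $\gamma:\R\to\s^2$
parametrized by arclength such that $f(x,y)=(\gamma(x),y)$.
\end{thm}

\begin{proof}
We first prove that $\nu$ vanishes identically. Assume that it does not. Since
$K=0$, we have $b=1$ and $m=|\nu|$, so section \ref{asymptotic} applies to a
connected component $\Omega$ of $\{\nu\neq 0\}$.

By \eqref{split} we have $A=\rmd s^2-\rmd h^2=n^*\rmd s^2_{\s^2}$. Hence $n$
induces a local isometry from $(\tilde\Omega,A)$ to $\s^2$, and $A$ has
curvature $1$. In the coordinates of proposition \ref{coordinates}, which
range over all of $\R^2$, we have by \eqref{defXY}
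$$A=\rmd u^2+2\cos\theta\,\rmd u\,\rmd v+\rmd v^2$$
for a smooth function $\theta:\R^2\to(0,\pi)$. The curvature of such a metric
is $-\theta_{uv}/\sin\theta$, so $\theta_{uv}=-\sin\theta$. Then the function
$(u,v)\mapsto\theta(u,-v)$ contradicts lemma \ref{sinegordon}.

Thus $\nu=0$ everywhere. Then $|T|=1$, and $T$ is parallel by \eqref{eqT}. As
$T$ is the gradient of $h$, we can choose Euclidean coordinates $(x,y)$ such
that $h=y$. Now \eqref{split} becomes $n^*\rmd s^2_{\s^2}=\rmd x^2$. So $n$
depends only on $x$, and it is a curve parametrized by arclength.
\end{proof}

\begin{rem}
On the set $\{\nu\neq 0\}$, the graph of $h$ over the plane is a spacelike
surface of curvature $1$ in Minkowski $3$-space. The sine-Gordon equation for
such surfaces is classical (see \cite{Milnor}). What allows us to use it here
is the inequality $|\rmd m(X)|\leqslant m$, which keeps the asymptotic lines
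away from the set $\{\nu=0\}$.
\end{rem}

\begin{rem}
Our proofs are specific to vanishing bundle curvature $\tau$. When
$\tau\neq 0$, the operator $\rmS$ in \eqref{eqT} and \eqref{eqnu} is replaced
by $\rmS-\tau\rmJ$, and we do not know a normalization of the asymptotic
directions for which proposition \ref{commute} has an analogue. We make no
claim about the Berger spheres, the Heisenberg space or the universal cover
of $\mathrm{PSL}_2(\R)$.
\end{rem}

\section{Applications}

\subsection{Complete surfaces of constant curvature}

For $K>1$ we rely on the following result of \cite{AEG}: \emph{for each $K>1$
there is, up to isometries of $\s^2\times\R$, a unique complete surface of
constant curvature $K$ in $\s^2\times\R$, and it is a rotational sphere.} The
range $0<K\leqslant 1$ is elementary. We include it for completeness, without
claiming novelty.

\begin{prop} \label{slices}
A complete immersed surface of constant curvature $K\in(0,1]$ in
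$\s^2\times\R$ is a horizontal slice.
\end{prop}

\begin{proof}
We can assume that the surface $\Sigma$ is simply connected; it is then
compact. At a maximum of $h$ we have $T=0$ and $\nu^2=1$, and the Hessian
$\nu\rmS$ of $h$ is semi-definite. So $K=\det\rmS+1\geqslant 1$. Hence $K=1$,
and \eqref{gauss} becomes $\det\rmS=|T|^2$.

We need to prove that $T=0$. Otherwise, let $\mathcal W$ be a connected
component of $\{T\neq 0\}$. On $\mathcal W$ the operator $\rmS$ is definite.
We consider the $1$-form $\sigma=\langle\rmS\,\cdot,\rmJ T\rangle$. By
\eqref{codazzi}, \eqref{alg1} and \eqref{eqT} we have
$$\rmd\sigma=\nu(2\det\rmS-|T|^2)\,\rmd a=\nu|T|^2\rmd a.$$
Since $|T|\,\rmd|T|=\nu\langle\rmS\,\cdot,T\rangle$, we also have
$$\rmd|T|\wedge\sigma=\nu|T|\det\rmS\,\rmd a=\nu|T|^3\rmd a.$$
Therefore the form $\zeta=\sigma/|T|$ is closed on $\mathcal W$, and
$$\rmd|T|\wedge\zeta=\nu|T|^2\rmd a,\quad
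\rmd h\wedge\zeta=\frac{\langle\rmS\rmJ T,\rmJ T\rangle}{|T|}\rmd a.$$

Let $\chi:\R\to[0,1]$ be a non-decreasing smooth function equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\delta>0$, the form
$h\chi(|T|/\delta)\zeta$ has compact support in $\mathcal W$, so Stokes'
theorem gives
$$\int_{\mathcal W}\chi\left(\frac{|T|}\delta\right)
\frac{\langle\rmS\rmJ T,\rmJ T\rangle}{|T|}\rmd a
=-\frac1\delta\int_{\mathcal W}h\,\chi'\left(\frac{|T|}\delta\right)
\nu|T|^2\rmd a.$$
The right-hand side is $O(\delta)$ as $\delta\to 0$. The left-hand side stays
away from $0$, because $\langle\rmS\rmJ T,\rmJ T\rangle$ has a constant sign
and does not vanish on $\mathcal W$. This is a contradiction.

Thus $h$ is constant, and $n$ is an isometry onto $\s^2$.
\end{proof}

\begin{thm} \label{classification}
Let $\Sigma$ be a complete surface of constant curvature $K$ immersed in
$\s^2\times\R$. Then, after passing to the universal cover, one of the
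following holds:
\begin{enumerate}
\item $K=0$ and $\Sigma$ is a vertical cylinder,
\item $K=1$ and $\Sigma$ is a horizontal slice,
\item $K>1$ and $\Sigma$ is the rotational sphere of curvature $K$.
\end{enumerate}
\end{thm}

\begin{proof}
This follows from theorem \ref{hilbert} if $K<0$, from theorem \ref{cylinder}
if $K=0$, from proposition \ref{slices} if $0<K\leqslant 1$, and from the
result of \cite{AEG} stated above if $K>1$.
\end{proof}

\subsection{A Monge--Amp\`ere equation}

So far we have only used that the compatibility equations are necessary. Their
sufficiency turns our theorems into a statement about a single partial
differential equation.

\begin{cor} \label{monge}
Let $\Sigma$ be the complete simply connected surface of constant curvature
$K\leqslant 0$. There is no smooth function $h:\Sigma\to\R$ such that
$|\nabla h|<1$ and
$$\det\nabla^2h=(1-|\nabla h|^2)(K-1+|\nabla h|^2).$$
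\end{cor}

\begin{proof}
Assume that $h$ exists, and set
$$T=\nabla h,\quad\nu=\sqrt{1-|T|^2},\quad\rmS=\frac1\nu\nabla^2h.$$
Then \eqref{gauss}, \eqref{eqT} and \eqref{eqnu} hold. Let $X$ and $Y$ be
vector fields, and let $E=\langle Y,T\rangle X-\langle X,T\rangle Y$. By
\eqref{alg1} we have
$\langle\rmS Y,T\rangle\rmS X-\langle\rmS X,T\rangle\rmS Y=(\det\rmS)E$. So
\begin{align*}
KE&=\nabla_X\nabla_YT-\nabla_Y\nabla_XT-\nabla_{[X,Y]}T\\
&=(\det\rmS)E+\nu(\nabla_X\rmS Y-\nabla_Y\rmS X-\rmS[X,Y]).
\end{align*}
Since $K-\det\rmS=\nu^2$ and $\nu>0$, this is \eqref{codazzi}.

By theorem \ref{daniel}, there is an isometric immersion of $\Sigma$ into
$\s^2\times\R$ with $\nu>0$. This contradicts theorem \ref{hilbert} if $K<0$,
and theorem \ref{cylinder} if $K=0$.
\end{proof}

\end{document}
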